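\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\bU}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\dUi}{\dot{\mathbf{U}}^\imath}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\wt}{\operatorname{wt}}

\title[Presentation of integrable modules]{A short proof of the presentation theorem for integrable modules over $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~17B10; Secondary~17B37}

\begin{document}

\begin{abstract}
  We give a short proof of Watanabe's presentation of the universal integrable modules $V^\imath(\lambda,\mu)$ over an $\imath$quantum group, for every generalized Satake diagram of Kac--Moody type.
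  The relations are verified by one simple reflection and a $2 \times 2$ determinant, and their leading terms show that they are complete.
  We also deduce that integrable modules over a quantum group restrict to integrable modules, and recover the description of Bao--Song's coordinate ring by matrix coefficients.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Representation theory}
A quantum symmetric pair consists of a quantum group $\bU$ and a coideal subalgebra $\Ui$, called an $\imath$quantum group.
The general construction is due to Letzter \cite{Let99} in finite type and to Kolb \cite{Kol14} in Kac--Moody type.
Besides Cartan elements, $\Ui$ has generators $E_j, F_j$ $(j \in I_\bullet)$ and $B_k$ $(k \in I_\circ)$, where $I = I_\bullet \sqcup I_\circ$ indexes the simple roots.

A basic way to study branching from $\bU$ to $\Ui$ is to present $\bU$-modules by generators and relations over $\Ui$.
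The classical model is a theorem of Kostant \cite[Theorem 1.24]{Kos04}.
For a symmetric pair $(\mathfrak{g},\mathfrak{k})$, it gives generators for the annihilator in $U(\mathfrak{k})$ of the highest weight vector of a finite-dimensional simple $\mathfrak{g}$-module.

\subsection{Integrable modules}
Watanabe \cite{Wat25} calls a weight $\Ui$-module integrable if each of its weight vectors is the image of the generator of one of the modules $V^\imath(\lambda,\mu)$, where $\lambda,\mu$ are dominant weights.
These modules come from the theory of $\imath$canonical bases \cite{BaWa18}, \cite{BaWa21}, and are defined by relations over $\bU$.
His main theorem \cite[Theorem 4.2.6]{Wat25} presents them over $\Ui$.

His proof expands the powers of $B_k$ in normal order, case by case, using commutation relations from \cite{BaWa21}.
It then runs a descending induction over the canonical basis of a Levi subalgebra.
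At each step a $\bU$-submodule is identified with a $\Ui$-submodule by means of the Poincar\'e--Birkhoff--Witt (PBW) theorem for $\Ui$.

Integrable modules have since been used by Wang and Zhang \cite{WaZh25}, who treat restriction in the quasi-split case in their Lemma 2.10, and by Kolb and Meereboer \cite{KoMe26}.
The latter authors derive a quantum version of Kostant's branching law from the presentation of the highest weight module $V(\mu) = V^\imath(0,\mu)$, see \cite[Proposition 4.12]{KoMe26}.
We have not compared our argument with their proof of this special case, and claim no priority there.

\subsection{Results}
We prove Watanabe's theorem in its full generality (Theorem \ref{thm: main}).
The proof uses neither canonical bases, nor the PBW theorem for $\Ui$, nor any commutation relation for the $B_k$.
It rests on two observations about the degree function $\deg$ that counts the simple roots from $I_\circ$.
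\begin{enumerate}
  \item Unless $B_k$ lies in a copy of $U_q(\mathfrak{sl}_2)$, both of its summands strictly raise the reflected degree $\deg \circ s_k$.
  Since the weights of an integrable module are stable under $s_k$, the required power of $B_k$ vanishes for weight reasons.
  In the $U_q(\mathfrak{sl}_2)$ case, the relation is the Cayley--Hamilton theorem.
  \item The relations over $\bU$ lie in an explicit $\bU^+$-stable space, and every element of this space is a sum of leading terms of relations over $\Ui$.
  As leading terms are stable under $\bU^-$, no relation is missing.
\end{enumerate}
Comparing leading terms is not a new idea: it is the strategy of Kostant \cite{Kos04}, and filtrations in which $B_k$ has leading term $F_k$ are standard since \cite{Let99}, \cite{Kol14}.
The simplification comes from (1) and from the stable space in (2), which replace the normal-order expansions and the descending induction, respectively.

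For completeness, we also derive the consequences drawn in \cite{Wat25}: the integrability criterion (Proposition \ref{prop: criterion}), the integrability of restrictions (Proposition \ref{prop: restriction}), and the description of the coordinate ring (Theorem \ref{thm: coordinate}).
Here the PBW theorem is quoted, as it is in \cite{Wat25}.
Statements of \cite{Wat25} are cited only for comparison, and are numbered as in its arXiv version.

\subsection{Organization}
Sections \ref{sec: qg} and \ref{sec: qsp} fix notation for quantum groups and quantum symmetric pairs.
The main theorem is proved in Subsections \ref{subsec: relations} and \ref{subsec: presentation}, and applied in Subsection \ref{subsec: criterion} and Section \ref{sec: qca}.

\section{Quantum groups}\label{sec: qg}
\subsection{Notation}
We use the conventions of \cite{Lus93}.
Fix a Cartan datum $(I,\cdot)$ and an $X$- and $Y$-regular root datum $(Y,X,\langle,\rangle)$, with simple roots $\alpha_i$, simple coroots $h_i$ and simple reflections $s_i$.
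We write $Q$ for the root lattice, $Q^+$ for its positive cone, and $X^+$ for the set of dominant weights.
Put $q_i := q^{i \cdot i/2}$ and $[n]_i := (q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ for $n \in \mathbb{Z}$.

The quantum group $\bU = \bU^-\bU^0\bU^+$ over $\mathbb{Q}(q)$ has generators $E_i,F_i,K_h$ $(i \in I,\ h \in Y)$, and $K_i := K_{(i \cdot i/2)h_i}$.
The coproduct satisfies
\[
  \Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \qquad \Delta(F_i) = F_i \otimes K_i^{-1} + 1 \otimes F_i.
\]
For an element $w$ of the Weyl group, $T_w$ is the automorphism of $\bU$ built from Lusztig's $T''_{i,1}$.
Let $\bU_i$ be the subalgebra generated by $E_i,F_i,K_i^{\pm1}$, and $\mathbf{V}_n$ its simple module of highest weight $q_i^n$ and dimension $n+1$.

\subsection{Integrable modules}
A weight $\bU$-module is integrable if all $E_i$ and $F_i$ act locally nilpotently.
For $\lambda \in X^+$, let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$ of weight $\lambda$.
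The following facts are standard, see \cite[3.5, 5.2, 6.2, 6.3, 37.1]{Lus93}.
\begin{itemize}
  \item[(Q1)] If $v$ has weight $\xi$, $E_iv = 0$, and $n = \langle h_i,\xi \rangle$, then
  \[
    E_iF_i^rv = [r]_i[n+1-r]_iF_i^{r-1}v \qquad (r \geq 1).
  \]
  If the module is integrable and $v \neq 0$, then $\bU_iv \simeq \mathbf{V}_n$.
  Over $\bU_i$, an integrable module is a direct sum of modules of the form $\mathbf{V}_n$.
  \item[(Q2)] A module generated by a weight vector that is killed by a power of each $E_i$ and each $F_i$ is integrable.
  \item[(Q3)] An integrable module $V$ has linear automorphisms $T_w$ with $T_w(V_\xi) = V_{w\xi}$ and $T_w(uv) = T_w(u)T_w(v)$ for $u \in \bU$, $v \in V$.
  \item[(Q4)] For $\lambda \in X^+$, acting on a lowest weight vector identifies $\bU^+/\sum_i \bU^+E_i^{\langle h_i,\lambda \rangle+1}$ with the simple module of lowest weight $-\lambda$.
  In finite type, this module is finite-dimensional with highest weight $-w_0\lambda$, where $w_0$ is the longest element.
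\end{itemize}

\section{Quantum symmetric pairs}\label{sec: qsp}
\subsection{The $\imath$quantum group}
Let $(I,I_\bullet,\tau)$ be a generalized Satake diagram \cite{ReVl20}.
Thus $I_\bullet \subseteq I$ is of finite type, with longest element $w_\bullet$, and $\tau$ is an involution of the Cartan datum that preserves $I_\bullet$.
We assume that $\tau$ extends to the root datum, and put $\theta := -w_\bullet\tau$.
The axioms are
\begin{equation}\label{eq: axioms}
  w_\bullet\alpha_j = -\alpha_{\tau(j)} \quad (j \in I_\bullet), \qquad \langle h_i,\theta\alpha_i \rangle \neq -1 \quad (i \in I).
\end{equation}
From now on, $j$ denotes an element of $I_\bullet$, and $k,l$ denote elements of $I_\circ := I \setminus I_\bullet$.
Put $Q^+_\bullet := \sum_j \mathbb{Z}_{\geq0}\alpha_j$ and
\begin{align*}
  &I_1 := \{ k \in I_\circ \mid \tau(k) = k,\ \langle h_k,\alpha_j \rangle = 0 \text{ for all } j \}, \\
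  &\gamma_k := -\theta\alpha_k = w_\bullet\alpha_{\tau(k)} \in \alpha_{\tau(k)} + Q^+_\bullet.
\end{align*}
By \eqref{eq: axioms}, we have $\langle h_j,\gamma_k \rangle = -\langle h_j,\alpha_k \rangle$.
In particular, $k \in I_1$ if and only if $\tau(k) = k$ and $w_\bullet\alpha_k = \alpha_k$.
Define the homomorphism
\[
  \deg \colon Q \rightarrow \mathbb{Z}; \qquad \deg\alpha_j = 0, \quad \deg\alpha_k = 1.
\]

\begin{lem}\label{lem: reflected degree}
  If $k \notin I_1$, then $\deg s_k(-\alpha_k) = 1$ and $\deg s_k(\gamma_k) \geq 1$.
\end{lem}

\begin{proof}
  The first claim is clear.
  Since $\deg s_k(\gamma_k) = 1-\langle h_k,\gamma_k \rangle$, the second says that $\langle h_k,\gamma_k \rangle \leq 0$.
  If $\tau(k) \neq k$, this holds because $\alpha_k$ does not occur in $\gamma_k$.
  Otherwise, choose $j$ with $\langle h_k,\alpha_j \rangle < 0$.
  Then $\langle h_j,\gamma_k \rangle > 0$, so $\alpha_j$ occurs in $\gamma_k$.
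  Hence $\langle h_k,\gamma_k \rangle \leq 2+\langle h_k,\alpha_j \rangle \leq 1$, and \eqref{eq: axioms} excludes the value $1$.
\end{proof}

Choose parameters $\varsigma_k \in \mathbb{Q}(q)^\times$ and $\kappa_k \in \mathbb{Q}(q)$, with $\kappa_k = 0$ for $k \notin I_1$, and put
\[
  B_k := F_k+Y_k+\kappa_kK_k^{-1}, \qquad Y_k := \varsigma_kT_{w_\bullet}(E_{\tau(k)})K_k^{-1}.
\]
Here $T_{w_\bullet}(E_{\tau(k)})$ is an element of $\bU^+$ of weight $\gamma_k$, and it equals $E_k$ if $k \in I_1$.
The $\imath$quantum group $\Ui$ is the subalgebra of $\bU$ generated by all $E_j$, $F_j$, $B_k$, and the $K_h$ with $\theta h = h$.
Further conditions on the parameters are usually imposed, but the main theorem does not need them.

Let $\bL$ be the subalgebra generated by $\bU^0$ and all $E_j,F_j$, and let $\bL^+ \subseteq \Ui$ be generated by the $E_j$.
Let $\mathbf{R}^+$ be the two-sided ideal of $\bU^+$ generated by the $E_k$, so that $\bU^+ = \bL^+ \oplus \mathbf{R}^+$.

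\subsection{The modules $V^\imath(\lambda,\mu)$}\label{subsec: modules}
Fix $\lambda,\mu \in X^+$, and put
\[
  \nu := w_\bullet\lambda+\mu, \qquad e_j := \langle h_j,-w_\bullet\lambda \rangle = \langle h_{\tau(j)},\lambda \rangle, \qquad f_j := \langle h_j,\mu \rangle.
\]
Let $M = M^\imath(\lambda,\mu)$ be the $\bU$-module with one generator $m$ of weight $\nu$, subject to the relations $\mathbf{R}^+m = 0$.
Equivalently, $M$ is parabolically induced from the universal weight $\bL$-module with a generator of weight $\nu$.
We have $M = \bU^-\bL^+m$, and therefore
\[
  M = \bigoplus_{d \geq 0} M^d, \qquad M^d := \bigoplus_{\eta \in Q,\ \deg\eta = d} M_{\nu-\eta}.
\]
We call $d$ the \emph{depth}, and write $M^{<d} := \bigoplus_{d'<d} M^{d'}$.
The operators $E_j,F_j,K_h$ preserve the depth, $F_k$ raises it by one, and $E_k,Y_k$ lower it by one.
In particular, $E_kM^0 = 0$.

Put $J := \sum_j \bL^+E_j^{e_j+1}$, and for homogeneous $x \in \bL^+$ put
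\[
  n_k(x) := \langle h_k,\nu+\wt x \rangle.
\]
By (Q4), $\bL^+/J$ is the simple $\bL$-module with lowest weight $w_\bullet\lambda$ and highest weight $\lambda$.
So $\nu+\wt x \in \lambda+\mu-Q^+_\bullet$ whenever $x \notin J$, and
\begin{equation}\label{eq: bound}
  n_k(x) \geq \langle h_k,\lambda+\mu \rangle \geq 0 \qquad (x \notin J).
\end{equation}

Let $N \subseteq M$ be the $\bU$-submodule generated by the vectors
\[
  E_j^{e_j+1}m, \qquad F_j^{f_j+1}m, \qquad F_k^{\langle h_k,\nu \rangle+1}m \qquad (j \in I_\bullet,\ k \in I_\circ).
\]
By definition, $V^\imath(\lambda,\mu) := M/N$, and $v^\imath_{\lambda,\mu}$ is the image of $m$.
This is an integrable $\bU$-module by (Q2).

The next statement, which is \cite[Proposition 3.3.3]{Wat25}, identifies it with the module of Bao and Wang.
It plays no role in Section \ref{sec: int}.

\begin{prop}\label{prop: Li}
  Let $v_{w_\bullet\lambda} \in V(\lambda)$ be a nonzero vector of weight $w_\bullet\lambda$.
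  Then $V^\imath(\lambda,\mu)$ is isomorphic to the $\bU$-submodule $L^\imath(\lambda,\mu)$ of $V(\lambda) \otimes V(\mu)$ generated by $u := v_{w_\bullet\lambda} \otimes v_\mu$.
\end{prop}

\begin{proof}
  By \cite[Proposition 23.3.6]{Lus93} applied to $\bL$, the relations $E_j^{e_j+1}u = F_j^{f_j+1}u = 0$ define $\bL u$ as a weight $\bL$-module.
  For weight reasons $E_k\bL u = 0$, so $\mathbf{R}^+u = 0$ and $F_k^{\langle h_k,\nu \rangle+1}u = 0$.
  We obtain a surjection $\pi \colon V^\imath(\lambda,\mu) \rightarrow L^\imath(\lambda,\mu)$.
  It is injective on $\bL v^\imath_{\lambda,\mu}$, because $v^\imath_{\lambda,\mu}$ satisfies the defining relations of $\bL u$.
  This subspace is the part of depth zero, so $\ker\pi$ does not have the weight $\nu$.

  The module $V^\imath(\lambda,\mu)$ is integrable with weights in $\lambda+\mu-Q^+$, hence semisimple \cite[Theorem 6.2.2]{Lus93}.
  A $\bU$-linear projection onto $\ker\pi$ kills the generator, so $\ker\pi = 0$.
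\end{proof}

\section{Properties of integrable modules}\label{sec: int}
\subsection{The relations}\label{subsec: relations}
For $n \geq 0$, we define a monic polynomial $P_{k,n}(t)$ of degree $n+1$.
If $k \notin I_1$, put $P_{k,n} := t^{n+1}$.
If $k \in I_1$, put $P_{k,-1} := 1$, $P_{k,0} := t-\kappa_k$, and
\[
  P_{k,n} := \bigl( t^2-(q_k^n+q_k^{-n})\kappa_kt+\kappa_k^2-[n]_k^2q_k\varsigma_k \bigr) P_{k,n-2} \qquad (n \geq 1).
\]
On a vector of weight $\xi$ with $n = \langle h_k,\xi \rangle \geq 0$, the element $\mathfrak{B}^{(n+1)}_{k,\bar\xi}$ of \cite[\S4.1]{Wat25} acts, by its definition, as $P_{k,n}(B_k)/[n+1]_k!$.

The following lemma goes back to Koornwinder \cite{Koo93} and M\"uller--Schneider \cite{MuSc99}.
We include a proof, based on the recursion that appears in \cite[\S4.1.1]{Wat25}.

\begin{lem}\label{lem: rank one}
  For $k \in I_1$, the characteristic polynomial $\chi_n$ of $B_k \in \bU_k$ on $\mathbf{V}_n$ is $P_{k,n}$.
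\end{lem}

\begin{proof}
  We drop the index $k$, also from $q_k$.
  In an algebraic closure of the base field, choose $y,z$ with $y+z = \kappa$ and $(q-q^{-1})^2yz = -q\varsigma$.
  Put $x_r := yq^r+zq^{-r}$.
  Then $x_r+x_{-r} = (q^r+q^{-r})\kappa$ and $x_rx_{-r} = \kappa^2-[r]^2q\varsigma$, so the roots of $P_n$ are $x_n,x_{n-2},\dots,x_{-n}$.

  We argue by induction, starting from $\chi_{-1} := 1$ and $\chi_0 = t-\kappa$.
  Since
  \[
    \Delta(B) = B \otimes K^{-1}+1 \otimes (F+\varsigma EK^{-1}),
  \]
  the element $B$ acts on $\mathbf{V}_n \otimes \mathbf{V}_1 \simeq \mathbf{V}_{n+1} \oplus \mathbf{V}_{n-1}$ by the block matrix
  $\left(\begin{smallmatrix} q^{-1}B & q\varsigma \\ 1 & qB \end{smallmatrix}\right)$, whose entries are operators on $\mathbf{V}_n$.
  Here $\mathbf{V}_{-1} = 0$.
  Putting $B|_{\mathbf{V}_n}$ in triangular form, and letting $r$ run over $n,n-2,\dots,-n$, we get
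  \[
    \chi_{n+1}\chi_{n-1} = \prod_r \bigl( (t-q^{-1}x_r)(t-qx_r)-q\varsigma \bigr) = \prod_r (t-x_{r+1})(t-x_{r-1}) = P_{n+1}P_{n-1}.
  \]
  Cancelling $\chi_{n-1} = P_{n-1}$ finishes the induction.
\end{proof}

If $k \notin I_1$, then $B_k = F_k+Y_k$, and the two summands have weights $-\alpha_k$ and $\gamma_k$.
By Lemma \ref{lem: reflected degree}, every weight $\bU$-module $V$ therefore satisfies
\begin{equation}\label{eq: raising}
  B_k^rV_\xi \subseteq \bigoplus_{\eta \in Q,\ \deg s_k\eta \geq r} V_{\xi+\eta} \qquad (k \notin I_1,\ r \geq 0).
\end{equation}

\begin{prop}\label{prop: relations}
  Let $V$ be an integrable $\bU$-module, and let $\xi \in X$ be such that $V_{\xi+\eta} = 0$ for all $\eta \in Q$ with $\deg\eta > 0$.
  If $n := \langle h_k,\xi \rangle \geq 0$, then $P_{k,n}(B_k)V_\xi = 0$.
\end{prop}

\begin{proof}
  Let $k \in I_1$.
  As $E_kV_\xi = 0$, each nonzero vector in $V_\xi$ generates a copy of $\mathbf{V}_n$.
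  The claim follows from Lemma \ref{lem: rank one} and the Cayley--Hamilton theorem.

  Let $k \notin I_1$.
  If $\deg s_k\eta \geq n+1$, then $s_k(\xi+\eta) = \xi+(s_k\eta-n\alpha_k)$ is not a weight of $V$, by hypothesis.
  By (Q3), neither is $\xi+\eta$.
  So \eqref{eq: raising} gives $B_k^{n+1}V_\xi = 0$.
\end{proof}

\subsection{A presentation over $\Ui$}\label{subsec: presentation}
We keep the notation of Subsection \ref{subsec: modules}.

\begin{thm}\label{thm: main}
  Let $\mathbf{B}$ be any set of homogeneous elements of $\bL^+ \setminus J$ whose images span $\bL^+/J$.
  Then the kernel $N$ of $M^\imath(\lambda,\mu) \rightarrow V^\imath(\lambda,\mu)$ is generated as a $\Ui$-module by
  \[
    E_j^{e_j+1}m, \qquad F_j^{f_j+1}m, \qquad P_{k,n_k(b)}(B_k)\,bm \qquad (j \in I_\bullet,\ k \in I_\circ,\ b \in \mathbf{B}).
  \]
\end{thm}

\begin{proof}
  Let $N'$ be the $\Ui$-submodule generated by these vectors, which are defined by \eqref{eq: bound}.
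  Since $bm$ has depth zero, Proposition \ref{prop: relations} applies to its image in $M/N$.
  Hence $N' \subseteq N$.

  Consider the space of leading terms of $N'$,
  \[
    G := \bigoplus_{d \geq 0} G^d, \qquad G^d := M^d \cap (N'+M^{<d}).
  \]
  It suffices to prove that $N \subseteq G$.
  Indeed, as $N' \subseteq N$, we then have
  \[
    N \cap M^d \subseteq N'+(N \cap M^{<d}).
  \]
  Since $N$ is graded by depth, induction on $d$ gives $N \subseteq N'$.

  Let $S \subseteq M$ be spanned by the following vectors, where $x \in \bL^+$ is homogeneous:
  \begin{itemize}
    \item[(a)] $xE_j^{e_j+1}m$ and $xF_j^{f_j+1}m$;
    \item[(b)] $F_k^rxm$, where $r \geq 0$ and $r > n_k(x)$.
  \end{itemize}
  We shall see that $N \subseteq \bU^-S \subseteq \bU^-G \subseteq G$.

  \emph{Step 1: $N \subseteq \bU^-S$.}
  The space $S$ is stable under $\bU^0$ and contains the generators of $N$.
  By the triangular decomposition, it is enough to show that $S$ is stable under $\bU^+$.
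  Each $E_j$ preserves the family (a).
  It also preserves the family (b), because it commutes with $F_k$ and $n_k(E_jx) \leq n_k(x)$.
  Each $E_l$ kills $M^0$.
  So it kills the vectors (a), and also the vectors (b) if $l \neq k$ or $r = 0$.
  In the remaining case, (Q1) gives
  \[
    E_kF_k^rxm = [r]_k[n_k(x)+1-r]_kF_k^{r-1}xm.
  \]
  This is zero if $r = n_k(x)+1$, and a multiple of a vector (b) otherwise.

  \emph{Step 2: $\bU^-G \subseteq G$.}
  Each $F_j$ preserves $N'$ and the depth, so it preserves $G$.
  The operator $B_k$ preserves $N'$ and raises the depth by at most one, while $B_k-F_k$ does not raise it.
  Thus, for $u \in G^d$,
  \[
    F_ku = B_ku-(B_k-F_k)u \in N'+M^{<d+1},
  \]
  that is, $F_ku \in G^{d+1}$.

  \emph{Step 3: $S \subseteq G$.}
  The vectors (a) lie in $N' \cap M^0 = G^0$.
  In particular, $Jm \subseteq G$.
  For $b \in \mathbf{B}$, the component of greatest depth of $P_{k,n_k(b)}(B_k)bm \in N'$ is $F_k^{n_k(b)+1}bm$, so the latter lies in $G$.
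  Modulo $J$, a homogeneous $x \in \bL^+$ is a linear combination of elements $b \in \mathbf{B}$ of the same weight.
  By Step 2, all vectors (b) lie in $G$.
\end{proof}

\begin{rem}
  Take for $\mathbf{B}$ the elements of the canonical basis of $\bL^+$ that are not in $J$.
  Then Theorem \ref{thm: main} is the identity $\mathcal{E}+\mathcal{F}+\mathcal{F}_\circ = \mathcal{E}'+\mathcal{F}'+\mathcal{B}'$ of \cite[Theorem 4.2.6]{Wat25}.
  The second formulation there lets $b$ run over the whole canonical basis.
  This generates the same submodule, since $bm \in N'$ for $b \in J$.
\end{rem}

\subsection{Criteria for integrability}\label{subsec: criterion}
Put $X^\imath := X/(1-\theta)X$, and write $\bar\xi$ for the class of $\xi \in X$.
A \emph{weight $\Ui$-module} is an $X^\imath$-graded module $V = \bigoplus_\zeta V_\zeta$ on which $E_j,F_j,B_k$ have degrees $\bar\alpha_j,-\bar\alpha_j,-\bar\alpha_k$, and $K_h$ acts on $V_{\bar\xi}$ by $q^{\langle h,\xi \rangle}$ whenever $\theta h = h$.
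Homomorphisms are required to preserve the grading.
A weight $\bU$-module becomes a weight $\Ui$-module by coarsening its grading.
For this one needs $\bar\alpha_k = 0$ whenever $\kappa_k \neq 0$, which is implicit in \cite[\S3.2]{Wat25} and which we now assume.

We also impose the usual conditions on the parameters \cite[\S5]{Kol14}.
They are used only through the following form of the PBW theorem, see \cite[Proposition 6.2]{Kol14}, \cite[Lemma 3.22]{BaWa18} and \cite[\S3.5]{BaWa21}.
\begin{itemize}
  \item[(PBW)] For every weight $\Ui$-module $V$ and every $v \in V_{\bar\nu}$, there is a unique homomorphism $M^\imath(\lambda,\mu) \rightarrow V$ with $m \mapsto v$.
\end{itemize}

\begin{defi}[{\cite[Definition 3.3.4]{Wat25}}]
  Call a homogeneous vector of a weight $\Ui$-module $V$ \emph{integrable} if it is the image of $v^\imath_{\lambda,\mu}$ under a homomorphism $V^\imath(\lambda,\mu) \rightarrow V$, for some $\lambda,\mu \in X^+$.
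  The module $V$ is \emph{integrable} if all its homogeneous vectors are.
\end{defi}

We need two well-known commutation rules (cf.\ \cite[\S5]{Kol14}, \cite[\S5]{BaWa21}).

\begin{lem}\label{lem: commutation}
  The elements $Y_k$ and $B_k$ commute with $\bL^+$, and $Y_kF_k-q_k^2F_kY_k \in \bL^+\bU^0$.
\end{lem}

\begin{proof}
  Put $u := T_{w_\bullet}(E_{\tau(k)})$.
  It commutes with $T_{w_\bullet}(F_{\tau(j)}) = -K_j^{-1}E_j$, so $E_ju = q^{-j \cdot k}uE_j$.
  On the other hand, $E_jK_k^{-1} = q^{j \cdot k}K_k^{-1}E_j$.
  Hence $E_j$ commutes with $Y_k$, and it clearly commutes with $F_k$ and $\kappa_kK_k^{-1}$.
  Finally,
  \[
    Y_kF_k-q_k^2F_kY_k = \varsigma_kq_k^2(uF_k-F_ku)K_k^{-1} \in \bU^+_{\gamma_k-\alpha_k}\bU^0,
  \]
  and $\bU^+_{\gamma_k-\alpha_k} \subseteq \bL^+$ because $\deg(\gamma_k-\alpha_k) = 0$.
\end{proof}

For $k \in I_1$ we have $\theta h_k = -h_k$, so the parity of $\langle h_k,\xi \rangle$ depends only on $\bar\xi$.
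Call an integer $c \geq 0$ \emph{admissible} for $(k,\bar\xi)$ if $k \notin I_1$, or if $k \in I_1$ and $c \equiv \langle h_k,\xi \rangle \pmod 2$.
If $c \leq c'$ are both admissible, then $P_{k,c}$ divides $P_{k,c'}$.

\begin{prop}\label{prop: criterion}
  Let $V$ be a weight $\Ui$-module.
  A vector $v \in V_\zeta$ is integrable if and only if the following hold:
  \begin{enumerate}
    \item for each $j$, the vector $v$ is killed by a power of $E_j$ and by a power of $F_j$;
    \item for each $k$, we have $P_{k,c_k}(B_k)v = 0$ for some $c_k$ admissible for $(k,\zeta)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By Proposition \ref{prop: relations}, $v^\imath_{\lambda,\mu}$ satisfies these conditions with $c_k = \langle h_k,\nu \rangle$.
  So they are necessary.

  Conversely, let $\zeta = \bar\xi$.
  By $Y$-regularity, we may choose $\lambda \in X$ with all $\langle h_i,\lambda \rangle$ as large as we like.
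  Put $\mu := \xi+\tau\lambda$.
  Then $\nu = \xi+(1-\theta)\tau\lambda$, so $\bar\nu = \zeta$.
  For large $\lambda$, both $\lambda$ and $\mu$ are dominant, $E_j^{e_j+1}v = F_j^{f_j+1}v = 0$, and $\langle h_k,\lambda+\mu \rangle \geq c_k$ for all $j$ and $k$.
  For $b \in \mathbf{B}$, the integer $n_k(b)$ is at least $c_k$ by \eqref{eq: bound}.
  It is admissible for $(k,\zeta)$, since it equals $\langle h_k,\nu \rangle$ when $k \in I_1$.
  By Lemma \ref{lem: commutation},
  \[
    P_{k,n_k(b)}(B_k)\,bv = b\,P_{k,n_k(b)}(B_k)v = 0.
  \]
  So the homomorphism given by (PBW) kills $N$, by Theorem \ref{thm: main}.
\end{proof}

\begin{rem}
  The parity condition is also present in the formulation of \cite[\S1.1.2]{KoMe26}.
  It is not stated in \cite[Proposition 4.3.1]{Wat25}, but it cannot be omitted.
  For $U_q(\mathfrak{sl}_2)$ with $\varsigma_k = \kappa_k = 1$, consider the one-dimensional module of odd weight $\zeta$ on which $B_k = 0$.
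  It is killed by $\mathfrak{B}^{(1)}_{k,\zeta} = B_k1_\zeta$, yet $P_{k,n}(0) \neq 0$ for every $n$.
\end{rem}

\begin{prop}[{cf.\ \cite[Proposition 4.3.2]{Wat25}}]\label{prop: restriction}
  The restriction to $\Ui$ of an integrable $\bU$-module $V$ is integrable.
\end{prop}

\begin{proof}
  The conditions of Proposition \ref{prop: criterion} are stable under sums in $V_\zeta$.
  So it suffices to check them for $v \in V_\xi$ with $\xi \in X$.
  Condition (1) is clear.
  If $k \in I_1$, then $v$ lies in a finite sum of $\bU_k$-modules $\mathbf{V}_n$ with $n \equiv \langle h_k,\xi \rangle \pmod 2$, and (2) follows from Lemma \ref{lem: rank one}.

  Let $k \notin I_1$, and put
  \[
    W := \sum_{r,s \geq 0} F_k^r\bL^+Y_k^sv.
  \]
  This space is finite-dimensional: $Y_k$ is locally nilpotent on $V$ by (Q3), $\bL^+$ is locally finite by (Q4), and $F_k$ is locally nilpotent.
  Clearly $W$ is stable under $F_k$, $\bL^+$ and $\bU^0$.
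  By Lemma \ref{lem: commutation} and induction on $r$, we have $Y_kF_k^r\bL^+Y_k^sv \subseteq W$.
  Thus $B_k^rv \in W$ for all $r$.
  Since $W$ has only finitely many weights, \eqref{eq: raising} shows that $B_k^rv = 0$ for large $r$.
\end{proof}

In particular, $V^\imath(\lambda,\mu)$ is integrable over $\Ui$.
Hence so is every weight module generated by a vector that satisfies the conditions of Proposition \ref{prop: criterion}.

\section{Quantized coordinate algebras}\label{sec: qca}
\subsection{Assumptions}
We work under the hypotheses of \cite[Section 5]{Wat25}.
The Cartan datum is of finite type, the anti-involution $\rho$ of \cite[19.1.1]{Lus93} preserves $\Ui$, and the $\imath$canonical basis $\dot{\mathbf{B}}^\imath$ of the modified algebra $\dUi$ is stable.
What we use of the last hypothesis is that, for all $\lambda,\mu \in X^+$, the vectors $bv^\imath_{\lambda,\mu}$ indexed by
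\[
  \dot{\mathbf{B}}^\imath(\lambda,\mu) := \{ b \in \dot{\mathbf{B}}^\imath \mid bv^\imath_{\lambda,\mu} \neq 0 \}
\]
form a basis of $V^\imath(\lambda,\mu)$.
This module is finite-dimensional by Proposition \ref{prop: Li}.
By the construction of $\dot{\mathbf{B}}^\imath$ in \cite[Section 6]{BaWa18}, each of its elements lies in some $\dot{\mathbf{B}}^\imath(\lambda,\mu)$.

\subsection{Matrix coefficients}
Let $\delta_b \in (\dUi)^*$ be the functionals dual to the basis $\dot{\mathbf{B}}^\imath$.
Their span is the coordinate ring of Bao and Song \cite{BaSo22}.
Let $\mathbf{O}^\imath \subseteq (\dUi)^*$ be the span of the matrix coefficients of the simple integrable modules, where simplicity is understood in the category of weight modules.

\begin{thm}[{cf.\ \cite[Theorem 5.2.4, Corollary 5.2.5]{Wat25}}]\label{thm: coordinate}
  The functionals $\delta_b$ $(b \in \dot{\mathbf{B}}^\imath)$ form a basis of $\mathbf{O}^\imath$.
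\end{thm}

\begin{proof}
  Let $C(\lambda,\mu)$ be the space of functionals $x \mapsto \phi(xv^\imath_{\lambda,\mu})$, where $\phi \in V^\imath(\lambda,\mu)^*$.
  By stability, it has the basis $\{ \delta_b \mid b \in \dot{\mathbf{B}}^\imath(\lambda,\mu) \}$.
  So we must show that $\mathbf{O}^\imath = \sum_{\lambda,\mu} C(\lambda,\mu)$.
  The inclusion $\subseteq$ follows from the definition of integrability.

  For the converse, it suffices to show that each $V(\xi)$ with $\xi \in X^+$ is a direct sum of simple integrable $\Ui$-modules.
  It carries a symmetric bilinear form with orthogonal weight spaces and $(xu,v) = (u,\rho(x)v)$.
  The Gram matrix of its canonical basis is the identity modulo $q^{-1}\mathbb{Z}[q^{-1}]$ \cite[19.1.2, 19.3.3]{Lus93}, so $(u,u) \neq 0$ for $u \neq 0$.
  Hence every graded $\Ui$-submodule is complemented by its orthogonal, which is again a graded submodule.
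  Thus $V(\xi)$ is a direct sum of simple weight modules, and these are integrable by Proposition \ref{prop: restriction}.
\end{proof}

\end{document}
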